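\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\let\Re\undefined\DeclareMathOperator{\Re}{Re}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[NLS below the Hardy constant]{Nonlinear Schr\"odinger equations with
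inverse-square potential below the Hardy constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the defocusing energy-subcritical Schr\"odinger equation with an
inverse-square potential so attractive that the linear Hamiltonian is unbounded
from below. We show that the nonlinearity stops the fall to the center of
low-energy states if and only if it is mass-supercritical. For
$1+\frac4n<p<1+\frac4{n-2}$ the equation is globally well-posed in a
renormalized energy space, and its flow is the limit of the low-energy dynamics
of every short-distance cutoff. Each mass carries a unique stable ground state,
and each solution splits into a free wave and a nonzero trapped part. For
$p\le1+\frac4n$ the whole mass collapses to the origin. The main tool is a
smoothing estimate for the linearization about a singular stationary solution.
\end{abstract}
\maketitle

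\section{Introduction}

The subject of this paper is the defocusing Schr\"odinger equation
\begin{equation}\label{NLS}
\begin{cases}
i\partial_tu-P_au=|u|^{p-1}u,\quad (t,x)\in\R\times\R^n,\\
u|_{t=0}=u_0,
\end{cases}
\end{equation}
where $n\ge3$, $P_a=-\Delta+V$ and $V(x)=a(x/|x|)|x|^{-2}$, with $a$ a smooth
real function on $\Sp$. We set $\la_n=(n-2)^2/4$ and assume throughout that
\begin{equation}\label{H}
\inf\operatorname{spec}(-\Delta_{\Sp}+a)<-\la_n .
\end{equation}
For constant $a$ this reads $a<-\la_n$. The dipole $a(\omega)=c\,\omega_1$
satisfies \eqref{H} when $|c|$ is large.

Under \eqref{H} the quadratic form of $P_a$ is unbounded from below. This is the
\emph{fall to the center} of quantum mechanics. There is no Friedrichs
extension, and a self-adjoint realization requires an arbitrary boundary
condition at the origin \cite{Case}. Cutting off the singularity at radius $\ep$
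does not select one: the result depends on the shape of the cutoff and
oscillates in $\log\ep$; see \cite{Beane}.

The Cauchy theory of \eqref{NLS} has therefore been developed for constant
$a\ge-\la_n$. The Strichartz estimates are due to
Burq--Planchon--Stalker--Tahvildar-Zadeh \cite{BPST}. Global well-posedness in
the energy space was obtained by Okazawa--Suzuki--Yokota \cite{OSY} for
$a>-\la_n$ and by Suzuki \cite{Su} for $a=-\la_n$. Zhang--Zheng \cite{ZZ} proved
scattering for $1+\frac4n<p<1+\frac4{n-2}$ under a stronger lower bound on $a$,
by means of an interaction Morawetz estimate. Their work was continued in
\cite{LMM}, at the energy-critical power in \cite{KMVZZ}, and at the
mass-critical power, for all $a>-\la_n$, by Liu \cite{Liu}.

For $a<-\la_n$, Sakaguchi--Malomed \cite{SM} (see also \cite{SM2}) predicted
that a repulsive nonlinearity can suppress the collapse. For $n=p=3$ they found
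ground states with an $|x|^{-1}$ singularity by numerical and asymptotic
methods, observed their stability in radial simulations, and raised the same
question for the dipole. Positive solutions of the zero-frequency stationary
equation are classified in \cite{CF}. Schr\"odinger flows with the weaker
singularity of a point interaction are studied in \cite{CFN}. We know of no
previous Cauchy theory for \eqref{NLS}--\eqref{H} in the range of $p$ treated
in \cite{ZZ}.

Our starting point is a scale-invariant stationary solution. Let
\begin{equation}\label{range}
1+\tfrac4n<p<1+\tfrac4{n-2},\qquad m=\tfrac2{p-1},\qquad \nu=m-\tfrac{n-2}2 .
\end{equation}
This range of $p$ is exactly $0<\nu<1$. By \eqref{H} and minimization, the
equation $-\Delta_{\Sp}\Theta+(a+\la_n-\nu^2)\Theta+\Theta^p=0$ has a smooth
positive solution. It is unique (see the proof of Lemma \ref{lem:Qe}), and
\[
Q(x)=|x|^{-m}\Theta(x/|x|)\quad\text{satisfies}\quad P_aQ+Q^p=0
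\ \text{ in }\R^n\setminus\{0\}.
\]
Near the origin $Q$ has finite mass and infinite kinetic energy. Using the
factorization of Lassoued--Mironescu \cite{LM}, we define the
\emph{renormalized energy}
\begin{equation}\label{energy}
\cE(u)=\int_{\R^n}\tfrac12Q^2\big|\nabla\tfrac uQ\big|^2
+Q^{p+1}G\big(\tfrac{|u|}Q\big)\,dx,\qquad
G(s)=\tfrac{s^{p+1}-1}{p+1}-\tfrac{s^2-1}2\ge0 .
\end{equation}
Let $X$ be the set of $u\in L^2(\R^n)\cap H^1_{loc}(\R^n\setminus\{0\})$ with
$\cE(u)<\infty$, with the distance
$\|u_1-u_2\|_2+\|Q\nabla((u_1-u_2)/Q)\|_2$. We will see that
\[
X=\{e^{i\theta}\chi Q+\phi:\ \theta\in\R,\ \phi\in H^1(\R^n)\},
\]
where $\chi$ is a cutoff equal to $1$ near the origin. This is analogous to the
energy space of the Gross--Pitaevskii equation \cite{Ge}.

The main difficulty is uniqueness. The linearization about $Q$ is not
self-adjoint on $L^2$, and it contains a large multiple of
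$|x|^{-2}e^{2i\theta(t)}\bar w$. This term is critical, and the phase
$\theta(t)$ of the singularity is an unknown. For frozen phase we prove a
uniform resolvent estimate by the dilation argument of Mourre \cite{Mo}, and we
pass to Strichartz norms as in \cite{RS,BPST}. The phase is then recovered from
the conservation of mass, used at radius $|\zeta|^{-1/2}$ for the time frequency
$\zeta$. For large times we use an interaction Morawetz estimate \cite{CKSTT}
with a weight that does not see the origin.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{NLS} on an interval $I$ is a function
$u\in C(I;L^2)$ such that $\cE(u(t))$ is locally bounded, $\|u(t)\|_2$ is
constant, and the equation holds in the sense of distributions on
$I\times(\R^n\setminus\{0\})$.
\end{definition}

Our first result gives a global flow for every strength of the potential.

\begin{theorem}\label{thm1}
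Assume \eqref{H} and \eqref{range}. For every $u_0\in X$, \eqref{NLS} has a
unique solution on $\R$, and uniqueness holds on every subinterval containing
$0$. This solution belongs to $C(\R;X)$ and conserves $\cE$. The map
$u_0\mapsto u$ is continuous from $X$ to $C([-T,T];X)$ for every $T$.
\end{theorem}

The next result shows that this flow does not depend on any choice. A
\emph{cutoff} is a family of real functions $V_\ep$, $0<\ep\le1$, with
$V_\ep=V$ for $|x|\ge\ep$ and $\sup_\ep\ep^2\|V_\ep\|_\infty<\infty$. For
$1<p<1+\frac4{n-2}$ the equation
\begin{equation}\label{NLSe}
i\partial_tu_\ep+\Delta u_\ep-V_\ep u_\ep=|u_\ep|^{p-1}u_\ep
\end{equation}
is globally well-posed in $H^1$ \cite{Caz}. It conserves the mass and
\[
E_\ep(f)=\int\tfrac12|\nabla f|^2+\tfrac12V_\ep|f|^2+\tfrac1{p+1}|f|^{p+1}\,dx .
\]
Let $e_\ep(M)=\inf\{E_\ep(f):f\in H^1,\ \|f\|_2^2\le M\}$. We say that a family
of $H^1$ solutions of \eqref{NLSe} has \emph{low energy} if, for some $M>0$ and
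$C<\infty$,
\begin{equation}\label{low}
\|u_\ep(0)\|_2^2\le M,\qquad E_\ep(u_\ep(0))\le e_\ep(M)+C .
\end{equation}

\begin{theorem}\label{thm2}
Assume \eqref{H}. Let $V_\ep$ be any cutoff and let $u_\ep$ have low energy.

$\bullet$ Let $1+\frac4n<p<1+\frac4{n-2}$. As $\ep\to0$, the family $u_\ep(0)$
is precompact in $L^2_{loc}(\R^n)$ and its limit points lie in $X$. If
$u_\ep(0)\to u_0$ in $L^2$, then $u_\ep$ converges in $C([-T,T];L^2)$, for every
$T$, to the solution of Theorem \ref{thm1}. Every $u_0\in X$ arises in this way.

$\bullet$ Let $1<p\le1+\frac4n$. Then for every $R>0$,
\[
\lim_{\ep\to0}\ \inf_{t\in\R}\int_{|x|<R}|u_\ep(t,x)|^2\,dx=M .
\]
\end{theorem}

For the long-time behavior, let
$e(M)=\inf\{\cE(f):f\in X,\ \|f\|_2^2\le M\}$.

\begin{theorem}\label{thm3}
Assume \eqref{H} and \eqref{range}.

$\bullet$ For each $M>0$ we have $e(M)=e(1)M^{-\nu/(1-\nu)}>0$. The minimizers
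are exactly the functions $e^{i\theta}\Phi_M$, for one positive function
$\Phi_M$ of mass $M$. This function generates a standing wave, which is
orbitally stable in $X$.

$\bullet$ For each solution $u$ of mass $M$ there are unique
$u_\pm\in H^1(\R^n)$ such that
\begin{equation}\label{scat}
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{L^2(|x|\ge\delta|t|)}=0
\quad\text{for all }\delta>0 .
\end{equation}
The trapped mass $M_\pm=M-\|u_\pm\|_2^2$ is positive, and
\begin{equation}\label{trap}
e(M_\pm)+\tfrac12\|\nabla u_\pm\|_2^2\le\cE(u_0).
\end{equation}
\end{theorem}

\begin{remark}
For $n=p=3$ and constant $a<-\frac14$ we have $Q=\sqrt{-a}\,|x|^{-1}$ and
$e(M)=e(1)/M$. The theorems confirm the ground states of \cite{SM} and their
stability, without any symmetry assumption, and they cover the dipole.
\end{remark}

\begin{remark}
Inequality \eqref{trap} is an equality for the ground states. It gives
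$M_\pm\ge(e(1)/\cE(u_0))^{(1-\nu)/\nu}$, so no solution scatters completely.
Decompositions like \eqref{scat} are known for regular potentials; see Tao
\cite{Tao} for radial data in high dimensions and Soffer--Stewart \cite{SS} on
the line. Exterior interaction Morawetz estimates were introduced in \cite{SS}.
For scattering in spacetime cones see also Hassell--Jia--Wu \cite{HJW}.
\end{remark}

\begin{remark}
We do not prove that the trapped part converges to a standing wave. Also,
$e_\ep(M)\sim-\ep^{-2\nu}$ in the range \eqref{range}, so Theorem \ref{thm2}
says nothing about a fixed datum in $C_c^\infty$. Such a datum does not have low
energy.
\end{remark}

Section 2 collects the Strichartz estimates, a Hardy inequality and the
properties of the energies. Section 3 contains the Morawetz estimate, and
Section 4 the estimates for the linearized equation. The three theorems are
proved in Section 5.

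\section{Preliminaries}

This section fixes the notation, recalls the free Strichartz estimates, and
describes the space $X$ and its relation to the cutoff problem. We assume
\eqref{range} everywhere except in Subsection \ref{sec:collapse}.

\subsection{Notations}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for
$A\lesssim B\lesssim A$. Let $2^*=\frac{2n}{n-2}$, $2_*=\frac{2n}{n+2}$,
$B_\rho=\{|x|<\rho\}$ and $A_\rho=\{\rho<|x|<2\rho\}$. Fix
$\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put
$\chi_\rho=\chi(\cdot/\rho)$.

Let $d\mu=Q^2dx$, so that $\mu(B_\rho)\sim\mu(A_\rho)\sim\rho^{2-2\nu}$. The norm
and inner product of $L^2(\mu)$ are $\|\cdot\|_\mu$ and $\ip{\cdot}{\cdot}$. Fix
a real $\psi\in C_c^\infty(A_1)$ with $\int\psi\,d\mu=1$, and put
$\psi_\rho=\rho^{2\nu-2}\psi(\cdot/\rho)$. Set
\[
D=-Q^{-2}\operatorname{div}(Q^2\nabla\,\cdot\,),\qquad
k=(p-1)Q^{p-1}\sim|x|^{-2},\qquad N(v)=(|v|^{p-1}-1)v .
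\]
For $u=Qv$, equation \eqref{NLS} becomes
\begin{equation}\label{veq}
i\partial_tv=Dv+Q^{p-1}N(v),\qquad x\ne0 .
\end{equation}

\subsection{Strichartz estimates}
A pair $(q,r)$ is admissible if $\frac2q+\frac nr=\frac n2$ and $q\ge2$. We use
the Strichartz estimates for $e^{it\Delta}$, including their Lorentz form at the
endpoint \cite[Theorem 10.1]{KT}:
\begin{equation}\label{KT}
\Big\|\int_{s<t}e^{i(t-s)\Delta}H(s)\,ds\Big\|_{L^\infty_tL^2_x\cap
L^2_tL_x^{2^*,2}}\lesssim\|H\|_{L^1_tL^2_x+L^2_tL_x^{2_*,2}} .
\end{equation}
We also use the Sobolev and H\"older inequalities in Lorentz spaces. In
particular
\[
\||x|^{-1}f\|_2\lesssim\|f\|_{L^{2^*,2}}\lesssim\|\nabla f\|_2,\qquad
\|f\|_{L^{2_*,2}}\lesssim\min\{\||x|f\|_2,\|f\|_{2_*}\}.
\]
For $\gamma>0$ let $L^2_\gamma=L^2(\R,e^{-2\gamma t}dt)$, and define
\begin{align*}
\|Z\|_{\cS_\gamma}&=\|Z\|_{L^2_\gamma L^{2^*,2}}
+\gamma^{1/2}\|Z\|_{L^2_\gamma L^2},\\
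\|H\|_{\cN_\gamma}&=\inf_{H=H_1+H_2}\|H_1\|_{L^2_\gamma L^{2_*,2}}
+\gamma^{-1/2}\|H_2\|_{L^2_\gamma L^2}.
\end{align*}

\begin{lemma}\label{lem:free}
For $H\in\cN_\gamma$, the equation $(i\partial_t+\Delta)Z=H$ has a unique
solution in $L^2_\gamma L^2$, and
$\|Z\|_{\cS_\gamma}\lesssim\|H\|_{\cN_\gamma}$ uniformly in $\gamma$.
\end{lemma}

\begin{proof}
Uniqueness follows by taking the Fourier transform of $e^{-\gamma t}Z$. By
scaling, let $\gamma=1$. By \eqref{KT}, the norm of the retarded Duhamel
integral on $[j,j+1]$ is bounded by the sum over $l\le j$ of the norms of $H$ on
$[l,l+1]$. Multiply by $e^{-j}$ and apply Young's inequality in $\ell^2$.
\end{proof}

\subsection{The Hardy inequality and the energy space}

\begin{lemma}[Hardy inequality]\label{lem:hardy}
Let $v\in H^1_{loc}(\R^n\setminus\{0\})$ with $\nabla v\in L^2(\mu)$. There is a
unique number $\tau v\in\C$ such that
\begin{equation}\label{hardy}
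\||x|^{-1}(v-\tau v)\|_\mu\lesssim\|\nabla v\|_\mu .
\end{equation}
Moreover, for all $\rho>0$,
\begin{equation}\label{trace}
|\tau v|\lesssim\rho^{\nu}\||x|^{-1}(v-\tau v)\|_\mu
+\rho^{\nu-1}\|\one_{A_\rho}v\|_\mu .
\end{equation}
\end{lemma}

\begin{proof}
The spherical mean $f(s)$ of $v$ satisfies
$\int_0^\infty|f'|^2s^{1-2\nu}ds<\infty$. Since $\nu>0$, it has a limit $\tau v$
at $0$, and the one-dimensional Hardy inequality gives
$\int|f-\tau v|^2s^{-1-2\nu}ds\le\nu^{-2}\int|f'|^2s^{1-2\nu}ds$. The function
$v-f$ is controlled by the Poincar\'e inequality on spheres. Uniqueness holds
because $|x|^{-1}\notin L^2(B_1,\mu)$. Averaging over $A_\rho$ gives
\eqref{trace}.
\end{proof}

Let $\cH$ be the Hilbert space of such $v$ with norm
$(\|v\|_\mu^2+\|\nabla v\|_\mu^2)^{1/2}$. The functional $\tau$ is continuous on
$\cH$; let $\cH_0$ be its kernel. We have $|\nabla Q|\lesssim Q/|x|$. So
\eqref{hardy} and the classical Hardy inequality show that multiplication by $Q$
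is an isomorphism from $\cH_0$ onto $H^1(\R^n)$. In particular
$C_c^\infty(\R^n\setminus\{0\})$ is dense in $\cH_0$. Writing
$v-\tau v=(v-\chi\tau v)-(1-\chi)\tau v$, we also get
\begin{equation}\label{Ls}
\|Q(v-\tau v)\|_{\dot H^1}+\|Q(v-\tau v)\|_{s}\lesssim\|v\|_{\cH},\qquad
\tfrac{n(p-1)}2<s\le2^* .
\end{equation}
By \eqref{range}, both $s=p+1$ and $s=2_*p$ lie in the interior of this range.

\begin{lemma}\label{lem:X}
We have $X=\{Qv:v\in\cH,\ |\tau v|=1\}$, and $\cE$ is continuous on $X$. Let
$u_j=Qv_j\in X$ have bounded mass and energy. Then a subsequence of $v_j$
converges weakly in $\cH$ to some $v$, with $u=Qv\in X$ and
$\cE(u)\le\liminf\cE(u_j)$. If also $\|u_j\|_2\to\|u\|_2$ and
$\cE(u_j)\to\cE(u)$, the convergence holds in $X$.
\end{lemma}

\begin{proof}
Note that $G(s)\sim(s-1)^2(1+s)^{p-1}$. If $Qv\in X$, then $v\in\cH$ and
$(|v|-1)/|x|\in L^2(\mu)$, so \eqref{hardy} forces $|\tau v|=1$. Conversely, if
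$|\tau v|=1$ and $U=Q(v-\tau v)$, then
$Q^{p+1}G(|v|)\lesssim|x|^{-2}|U|^2+|U|^{p+1}$. With \eqref{Ls} this proves that
$\cE$ is finite and continuous. Both terms of \eqref{energy} are weakly lower
semicontinuous, the second by Fatou's lemma. If their sum converges, each of
them converges, and the last assertion follows.
\end{proof}

Consequently, if $u=Qv$ is a solution, then $v$ is weakly continuous in $\cH$
and $\tau v(t)$ is continuous. Let $\phi$ be smooth, constant near $0$ and
constant near infinity. Then
\begin{equation}\label{mass}
\frac d{dt}\int\tfrac12\phi|v|^2\,d\mu
=\int\nabla\phi\cdot\Im(\bar v\nabla v)\,d\mu .
\end{equation}
Indeed, for $\phi-\phi(0)$ this follows from the equation, because
$u\in L^\infty_{loc}H^1$ and $\partial_tu\in L^\infty_{loc}H^{-1}$ away from the
origin. For the constant $\phi(0)$ it is the conservation of mass.

\subsection{The energy of the cutoff problem}
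Testing with functions $|x|^{-(n-2)/2}f(\log|x|)Y(x/|x|)$ and rescaling, we see
from \eqref{H} that there is a real $\varphi\in C_c^\infty(\{2<|x|<\Lambda\})$,
for some $\Lambda$, with
\begin{equation}\label{neg}
\|\varphi\|_2=1,\qquad\int|\nabla\varphi|^2+V\varphi^2\,dx=-c_0<0 .
\end{equation}

\begin{lemma}\label{lem:Qe}
The functional $E_\ep$ has a positive minimizer $Q_\ep$ on
$\dot H^1\cap L^{p+1}$. Uniformly in $\ep$,
\begin{equation}\label{Qe}
Q_\ep\sim(\ep+|x|)^{-m},\qquad|\nabla Q_\ep|\lesssim(\ep+|x|)^{-1}Q_\ep ,
\end{equation}
and $Q_\ep\to Q$ in $C^1_{loc}(\R^n\setminus\{0\})$. For $f\in H^1$,
\begin{equation}\label{split}
E_\ep(f)-E_\ep(Q_\ep)=\cE_\ep(f):=\int\tfrac12Q_\ep^2\big|\nabla\tfrac
f{Q_\ep}\big|^2+Q_\ep^{p+1}G\big(\tfrac{|f|}{Q_\ep}\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Since $p<1+\frac4{n-2}$, we have $V_\ep\in L^{(p+1)/(p-1)}$. Thus $E_\ep$ is
coercive and weakly lower semicontinuous, and it has a minimizer $Q_\ep\ge0$.
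This minimizer is nonzero by \eqref{neg}, and it solves
$-\Delta Q_\ep+V_\ep Q_\ep+Q_\ep^p=0$.

On the ball $B(x_0,d)$ with $d=(\ep+|x_0|)/4$ we have
$|V_\ep|\lesssim d^{-2}$. Comparison with the Keller--Osserman barrier
$Cd^m(d^2-|x-x_0|^2)^{-m}$ gives $Q_\ep(x_0)\lesssim d^{-m}$. Hence $Q_\ep$
solves a linear equation with potential $O((\ep+|x|)^{-2})$. Harnack's
inequality and interior estimates give $Q_\ep>0$ and the gradient bound in
\eqref{Qe}. Integration by parts and density now yield
\begin{equation}\label{gs}
\int|\nabla f|^2+(V_\ep+Q_\ep^{p-1})|f|^2\,dx
=\int Q_\ep^2|\nabla(f/Q_\ep)|^2\,dx,\qquad f\in H^1 .
\end{equation}
Take $f=\varphi(\cdot/L)$ with $L\ge\ep$. By \eqref{neg},
$Q_\ep^{p-1}\ge c_0L^{-2}$ at some point of the support of $f$. The gradient
bound then gives the lower bound in \eqref{Qe}. Identity \eqref{split} follows
from \eqref{gs} and
$E_\ep(Q_\ep)=-(\frac12-\frac1{p+1})\int Q_\ep^{p+1}$.

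By elliptic estimates, $Q_\ep$ is precompact in
$C^1_{loc}(\R^n\setminus\{0\})$. Any limit is of the form $Qv$, with $v\sim1$ and
$Dv+Q^{p-1}N(v)=0$. This equation is invariant under dilations. So, by
compactness, $\sup v$ is attained at a point of $\Sp$ by a limit of dilates of
$v$, which is again a solution. At that point $N(\sup v)\le0$, that is,
$\sup v\le1$. In the same way $\inf v\ge1$. Hence $v=1$.
\end{proof}

\begin{lemma}\label{lem:gamma}
{\rm(a)} Let $f_\ep\in H^1$ satisfy $\|f_\ep\|_2+\cE_\ep(f_\ep)\le K$. Then for
$\ep\le\rho\le1$,
\begin{equation}\label{apriori}
\|\nabla f_\ep\|_{L^2(|x|>\rho)}\lesssim_K\rho^{-1},\qquad
\|f_\ep\|_{L^2(B_\rho)}\lesssim_K\rho^{1-\nu}.
\end{equation}
Hence $f_\ep$ is precompact in $L^2_{loc}(\R^n)$ as $\ep\to0$. Each limit $f$
lies in $X$, and $\cE(f)\le\liminf\cE_\ep(f_\ep)$ along the subsequence.

{\rm(b)} If $f=Qv\in X$, then $Q_\ep v\in H^1$, $Q_\ep v\to f$ in $L^2$, and
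$\cE_\ep(Q_\ep v)\to\cE(f)$.
\end{lemma}

\begin{proof}
The first bound in \eqref{apriori} follows from \eqref{Qe}. The second follows
from $s^2\lesssim1+G(s)$ and $Q_\ep^{1-p}\lesssim\rho^2$ on $B_\rho$. The rest
of (a) is Rellich's theorem and lower semicontinuity on compact subsets of
$\R^n\setminus\{0\}$. For (b), use $Q_\ep\lesssim Q$,
$|\nabla Q_\ep|\lesssim\ep^{-1}Q$ and dominated convergence.
\end{proof}

The bounds \eqref{apriori} also hold, with the same proof, for elements of $X$
of bounded mass and energy.

\section{Morawetz-type estimates}

In this section we prove a decay estimate in the region $|x|\ge\delta t$ which
is uniform in the cutoff. For a function $u$ and $\delta>0$, put
\[
\eta_\delta(t)=\sup_{|x|\ge\delta t}\|u(t)\|_{L^2(B(x,1))}.
\]

\begin{proposition}\label{prop:mor}
Let $V_\ep$ be a smooth cutoff. Let $u$ be an $H^1$ solution of \eqref{NLSe}
with $\|u(0)\|_2+\cE_\ep(u(0))\le K$. Then for every $\delta>0$,
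\begin{equation}\label{mor}
\int_1^\infty\eta_\delta(t)^{p+3}\,dt\le C(K,\delta),
\end{equation}
with a constant independent of $\ep$.
\end{proposition}

\begin{proof}
Let $\ell=\delta t\ge1$. Choose a smooth convex radial function
$g_0\ge\max\{2,|x|\}$ which equals $2$ for $|x|\le1$ and $|x|$ for $|x|\ge3$.
Put $g(x)=\ell g_0(x/\ell)$. Choose a smooth convex $\phi$ on $\R$ with $\phi=0$
on $(-\infty,0]$ and $\phi'=1$ on $[1,\infty)$. With
$\langle z\rangle=(1+|z|^2)^{1/2}$, define
\begin{gather*}
A=\langle x-y\rangle+3g(x)+3g(y),\qquad
B=4\big(g(x)^2+g(y)^2\big)^{1/2}+8\ell,\\
h(t,x,y)=B+\ell\,\phi\big((A-B)/\ell\big).
\end{gather*}
The functions $g,A,B$ are convex in $(t,x,y)$. The expression for $h$ is convex
in $(\ell,A,B)$ and nondecreasing in $A$ and in $B$. Hence $h$ is convex in
$(t,x,y)$. It is symmetric in $x,y$, its first derivatives are bounded, and it
has three further properties.

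(i) If $|x|\le\ell$, then $A\le4g(y)+8\ell\le B$. So $h=B$ and $\nabla_xh=0$
there.

(ii) Since $4\sqrt2<6$, there is a constant $C_0$ such that $A-B\ge\ell$ for
$x,y\in B(x_0,1)$ with $|x_0|\ge C_0\ell$. There
$\Delta_xh\ge\Delta_x\langle x-y\rangle\gtrsim1$.

(iii) The spatial derivatives of order $j\ge1$ of $g$ and $B$ are
$O(\ell^{1-j})$, and $\Delta^2\langle z\rangle\le0$ for $n\ge3$. The terms of
$\Delta_{x,y}^2h$ containing $\phi''$ or higher derivatives of $\phi$ vanish
unless $|x|,|y|\ge\ell$, by (i). Hence the chain rule gives
\[
\Delta_{x,y}^2h\le C\ell^{-1}\langle x-y\rangle^{-2}\one_{|x|,|y|\ge\ell}
+C\ell^{-2}.
\]

Let $\Psi=u(t,x)u(t,y)$ and
$J(t)=\iint h_t|\Psi|^2+2\nabla h\cdot\Im(\bar\Psi\nabla\Psi)\,dx\,dy$. By (i)
and \eqref{apriori}, $J$ is bounded uniformly in $t$ and $\ep$. The local
conservation laws for mass and momentum, justified for $H^1$ solutions by the
usual regularization, give
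\begin{align*}
J'={}&\iint h_{tt}|\Psi|^2+4\nabla h_t\cdot\Im(\bar\Psi\nabla\Psi)
+4\nabla^2h(\nabla\Psi,\nabla\bar\Psi)\\
&-\iint\big(\Delta_{x,y}^2h+4\nabla_xh\cdot\nabla V_\ep(x)\big)|\Psi|^2
+\tfrac{4(p-1)}{p+1}\iint\Delta_xh\,|u(x)|^{p+1}|u(y)|^2 .
\end{align*}
The first integrand is the Hessian of $h$ in $(t,x,y)$ evaluated at the vector
$(\Psi,-2i\nabla\Psi)$, so it is nonnegative. The term with $V_\ep$ is
$O(\ell^{-3})$ by (i). Since $\Delta_xh\ge0$, property (ii) and H\"older's
inequality show that the last term is $\gtrsim\eta_{C_0\delta}^{p+3}$.
Separating $|x-y|\le L$ from $|x-y|>L$ and optimizing in $L\ge1$, we find
\[
\iint_{|x|,|y|\ge\ell}\langle x-y\rangle^{-2}|\Psi|^2
\lesssim\inf_{L\ge1}\big(L^n\eta_\delta^2+L^{-2}\big)
\lesssim\eta_\delta^{4/(n+2)}.
\]
Since $\eta_\delta$ is bounded, we conclude that for all $\delta>0$ and $T\ge1$,
\begin{equation}\label{mor2}
\int_1^T\eta_{C_0\delta}^{p+3}\,dt
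\lesssim_{K,\delta}1+\int_1^T\eta_\delta^{4/(n+2)}\,\frac{dt}t .
\end{equation}
This first shows that $\int_1^T\eta_\delta^{p+3}\lesssim1+\log T$ for every
$\delta$. By H\"older's inequality on dyadic intervals, the right side of
\eqref{mor2} is then bounded uniformly in $T$. This proves \eqref{mor}.
\end{proof}

\section{Estimates for the linearized equation}

The linearization of \eqref{veq} at $v=1$ is $i\partial_tw=Dw+k\Re w$. In this
section we prove a smoothing estimate for it, allowing errors in the conditions
at the origin.

Let $\cG=\cH_0\times\cH$, and let $\cG^*$ be the space of bounded antilinear
functionals on $\cG$. For $W=(\alpha,\beta)$ and $W'=(\alpha',\beta')$ in $\cG$,
put
\begin{align*}
S(W,W')&=\ip{\nabla\alpha}{\nabla\alpha'}+\ip{k\alpha}{\alpha'}
+\ip{\nabla\beta}{\nabla\beta'},\\
b_\zeta(W,W')&=S(W,W')+\zeta\big(\ip\beta{\alpha'}-\ip\alpha{\beta'}\big),
\end{align*}
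and write $S(W)=S(W,W)$. For $g=(g_1,g_2)$ with $|x|g\in L^2(\mu)$, set
\[
f_g(W')=\ip{g_1}{\alpha'}+\ip{g_2}{\beta'-\tau\beta'}.
\]

\begin{lemma}\label{lem:lap}
Let $\Re\zeta>0$, $W\in\cG$ and $b_\zeta(W,\cdot)=f_g$. Then, uniformly in
$\zeta$,
\[
\||x|^{-1}\alpha\|_\mu+\||x|^{-1}(\beta-\tau\beta)\|_\mu\lesssim\||x|g\|_\mu .
\]
\end{lemma}

\begin{proof}
The coefficient of $\zeta$ in $b_\zeta(W,W)$ is purely imaginary. Therefore
\begin{equation}\label{coer}
S(W)\le\frac{|\zeta|}{|\Re\zeta|}\,|b_\zeta(W,W)|\qquad\text{if }\Re\zeta\ne0 .
\end{equation}
We first check invertibility, with constants depending on $\zeta$. Let
$b_\zeta(W,\cdot)=f\in\cG^*$. Testing with $(0,\alpha)$ and with
$((1-\chi)\beta,0)$ gives
\[
\|\alpha\|_\mu^2+\int(1-\chi)|\beta|^2d\mu
\lesssim\big(S(W)^{1/2}+\|f\|\big)\|W\|_\cG .
\]
By Lemma \ref{lem:hardy} with $\rho=2$, we may add
$\|\one_{B_2}\beta\|_\mu^2$ to the left side. With \eqref{coer} this yields
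$\|W\|_\cG\lesssim\|f\|$. The adjoint of $b_\zeta$ is $b_{-\bar\zeta}$, which
satisfies the same bound. Hence the solution operator $R(\zeta):\cG^*\to\cG$
exists and is analytic for $\Re\zeta\ne0$, and $R(\zeta)^*=R(-\bar\zeta)$.

Now let $g\in C_c^\infty(\R^n\setminus\{0\})$ and $f=f_g$. Write
$(W,f)=\overline{f(W)}$ and $I(\zeta)=(R(\zeta)f,f)$. The dilations
$T_sW=e^{-\nu s}W(e^s\cdot)$ preserve $S$, and
$b_\zeta(T_sW,T_sW')=b_{e^{-2s}\zeta}(W,W')$. So $f_s=f\circ T_s$ satisfies
$(R(e^{-2s}\zeta)f_s,f_s)=I(\zeta)$. Differentiating at $s=0$, we get
\begin{equation}\label{mourre}
2\zeta I'(\zeta)=(R(\zeta)f,\dot f)+\overline{(R(-\bar\zeta)f,\dot f)},
\end{equation}
where
\[
\dot f(W')=\ip{g_1}{x\cdot\nabla\alpha'-\nu\alpha'}
+\ip{g_2}{x\cdot\nabla\beta'-\nu(\beta'-\tau\beta')}.
\]
By \eqref{hardy},
$|f(W')|+|\dot f(W')|\lesssim\||x|g\|_\mu S(W')^{1/2}$. Let $\theta=\arg\zeta$.
By \eqref{coer}, both $S(R(\zeta)f)$ and $S(R(-\bar\zeta)f)$ are at most
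$|I(\zeta)|/\cos\theta$. For $\theta=0$ this gives
$|I|^{1/2}\lesssim\||x|g\|_\mu$. For $|\theta|<\pi/2$, \eqref{mourre} gives
\[
|\partial_\theta I|\lesssim\||x|g\|_\mu\,|I|^{1/2}(\cos\theta)^{-1/2}.
\]
Since $(\cos\theta)^{-1/2}$ is integrable, we obtain
$|I(\zeta)|\lesssim\||x|g\|_\mu^2$ in the whole half-plane. Polarization and
density give $|(R(\zeta)f_g,f_{g'})|\lesssim\||x|g\|_\mu\||x|g'\|_\mu$ for all
$g,g'$. The lemma follows by duality.
\end{proof}

Functions in Lemma \ref{lem:lap} satisfy $\tau\alpha=0$ and carry no flux
through the origin. We now drop both conditions. For $\Re\zeta>0$, let
$\rho=\rho(\zeta)\in2^{\mathbb Z}$ be defined by $1\le|\zeta|\rho^2<4$.

\begin{lemma}\label{lem:def}
Let $\alpha,\beta\in\cH$, $\alpha_0=\tau\alpha$ and $\beta_0=\tau\beta$. Suppose
that, in $\R^n\setminus\{0\}$,
\begin{equation}\label{sys}
D\alpha+k(\alpha-\alpha_0)+\zeta\beta=g_1,\qquad D\beta-\zeta\alpha=g_2 .
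\end{equation}
Put $\mathfrak d=\ip{\nabla\beta}{\nabla\chi_\rho}-\zeta\ip\alpha{\chi_\rho}$.
Then
\[
\Big\|\frac{\alpha-\alpha_0}{|x|}\Big\|_\mu
+\Big\|\frac{\beta-\beta_0}{|x|}\Big\|_\mu+\rho^{-\nu}|\beta_0|
\lesssim\||x|g\|_\mu+\rho^{-\nu}|\alpha_0|+\rho^\nu|\mathfrak d| .
\]
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Note that $(1-\chi)/|x|\in L^2(\mu)$. Set
\[
c=\mathfrak d+\ip{g_2}{1-\chi}+\zeta\alpha_0\int\chi\,d\mu,\qquad
\tilde\alpha=\alpha-\alpha_0\chi+\zeta^{-1}c\,\psi\in\cH_0 .
\]
For $\beta'\in\cH$, test the second equation with
$\beta'-\chi\tau\beta'\in\cH_0$ and use the definition of $\mathfrak d$. This
gives
\[
\ip{\nabla\beta}{\nabla\beta'}-\zeta\ip{\tilde\alpha}{\beta'}
=\ip{g_2+\zeta\alpha_0\chi-c\psi}{\beta'-\tau\beta'}.
\]
The first equation becomes
\[
(D+k)\tilde\alpha+\zeta\beta
=g_1+\alpha_0\big(k(1-\chi)-D\chi\big)+\zeta^{-1}c\,(D+k)\psi .
\]
Thus $b_\zeta((\tilde\alpha,\beta),\cdot)=f_{\tilde g}$ with
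$\||x|\tilde g\|_\mu\lesssim\||x|g\|_\mu+|\alpha_0|+|\mathfrak d|$. Lemma
\ref{lem:lap} now bounds the first two terms. To bound $\beta_0$, test the first
equation of \eqref{sys} with $\psi$.
\end{proof}

For $\zeta=\gamma+i\sigma$ write $\hat f(\zeta)=\int e^{-\zeta t}f(t)\,dt$. For
fixed $\gamma$, the map $f\mapsto\hat f$ is a multiple of an isometry from
$L^2_\gamma$ onto $L^2_\sigma$, also for functions with values in a Hilbert
space.

\begin{proposition}\label{prop:lin}
Let $w=\alpha+i\beta\in L^\infty(\R;\cH)$ have compact support in time, with
$\alpha,\beta$ real. Put $b=\tau w$, $\alpha_0=\Re b$ and $y=w-b$. Suppose that
\begin{equation}\label{lin}
i\partial_tw=Dw+k\Re y+F\quad\text{in }\R\times(\R^n\setminus\{0\}).
\end{equation}
Let $\mathfrak d(\zeta)=\ip{\nabla\hat\beta}{\nabla\chi_\rho}
-\zeta\ip{\hat\alpha}{\chi_\rho}$. Then, uniformly in $\gamma>0$,
\begin{equation}\label{linest}
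\cA:=\|Qy\|_{L^2_\gamma L^{2^*,2}}+\gamma^{1/2}\|Qw\|_{L^2_\gamma L^2}
\lesssim\|QF\|_{\cN_\gamma}+\|\rho^{-\nu}\hat\alpha_0\|_{L^2_\sigma}
+\|\rho^\nu\mathfrak d\|_{L^2_\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Assume that the right side is finite. We first show that it controls
\[
\cK=\||x|^{-1}y\|_{L^2_\gamma L^2(\mu)}+\|\rho^{-\nu}\hat b\|_{L^2_\sigma}.
\]
Let $Qw^\sharp$ be the solution of $(i\partial_t+\Delta)(Qw^\sharp)=QF$ given by
Lemma \ref{lem:free}. Then
$\||x|^{-1}w^\sharp\|_{L^2_\gamma L^2(\mu)}\lesssim\|QF\|_{\cN_\gamma}$. Since
$QF\in L^2_\gamma H^{-1}$, the transforms of $\Re w^\sharp$ and $\Im w^\sharp$
lie in $\cH_0$ for almost every $\sigma$. We have
$QDQ^{-1}=-\Delta+\Delta Q/Q$. So $w-w^\sharp$ satisfies \eqref{lin} with the
same $b$ and with source
\[
k\Re w^\sharp+(\Delta Q/Q)w^\sharp=O(|x|^{-2}|w^\sharp|).
\]
The transforms of its real and imaginary parts solve \eqref{sys}. Replacing $w$
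by $w-w^\sharp$ changes $\rho^\nu\mathfrak d$ by at most a constant times
$\||x|^{-1}\widehat{\Re w^\sharp}\|_\mu+\||x|^{-1}\widehat{\Im w^\sharp}\|_\mu$.
Lemma \ref{lem:def} and Plancherel's theorem give the bound for $\cK$.

Next define $P$ by $\hat P=\hat b\,Q\chi_\rho$, and put $Z=Qw-P$. Then
$\hat Z\in H^1(\R^n)$, and
\[
(i\zeta+\Delta)\hat Z=\frac{\Delta Q}Q\hat Z
+Q\big(k\,\widehat{\Re y}+\hat F-\hat b\,(i\zeta-D)\chi_\rho\big).
\]
Both sides lie in $H^{-1}$, so this identity holds on all of $\R^n$. Apart from
$Q\hat F$, the right side multiplied by $|x|$ has $L^2_\sigma L^2_x$ norm
$\lesssim\cK$. Lemma \ref{lem:free} gives
$\|Z\|_{\cS_\gamma}\lesssim\|QF\|_{\cN_\gamma}+\cK$. Finally $Qy=Z+(P-bQ)$ and
$Qw=Z+P$. Since $\rho\lesssim\gamma^{-1/2}$,
\[
\|\nabla(\hat P-\hat bQ)\|_2+\gamma^{1/2}\|\hat P\|_2
\lesssim\rho^{-\nu}|\hat b| .
\]
Plancherel's theorem and the Sobolev inequality complete the proof.
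\end{proof}

\section{Proof of the main theorems}

We begin with uniqueness. The rest of Theorem \ref{thm1} and the first part of
Theorem \ref{thm2} then follow by compactness, in the manner of
\cite[Chapter 3]{Caz}.

\subsection{Uniqueness}

\begin{proposition}\label{prop:uniq}
Two solutions of \eqref{NLS} on an interval which agree at one time are equal.
\end{proposition}

\begin{proof}
By continuity and time reversal, it suffices to show that two solutions
$u_j=Qv_j$, $j=1,2$, with the same data at $t=0$ agree for small $t>0$.
Implicit constants may depend on a bound for $\|v_j(t)\|_\cH$ near $t=0$. Put
$b_j=\tau v_j$, $y_j=v_j-b_j$ and $U_j=Qy_j$. After multiplying by a constant
phase, $b_j(0)=1$.

Let $\eta>0$ be small, and choose $T$ so that $|b_j-1|\le\eta$ on $[0,T]$. Let
$\vartheta(t)$ be smooth, equal to $1$ for $t\le T/2$ and to $0$ for $t\ge T$.
Define $w=\vartheta(v_1-v_2)$ for $t\ge0$ and $w=0$ for $t<0$. Then $w$
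satisfies \eqref{lin} with
\[
F=\vartheta Q^{p-1}\big(N(v_1)-N(v_2)\big)-k\Re y+i\vartheta'(v_1-v_2).
\]
We use the notation of Proposition \ref{prop:lin} with $\gamma\ge4$. The
quantity $\cA$ is finite by \eqref{Ls}. By \eqref{trace} with
$\rho=\gamma^{-1/2}$,
\begin{equation}\label{bsmall}
\||x|^{-1}y\|_{L^2_\gamma L^2(\mu)}\lesssim\cA,\qquad
\|b\|_{L^2_\gamma}\lesssim\gamma^{-\nu/2}\cA .
\end{equation}
We estimate the three terms on the right of \eqref{linest} in turn.

\smallskip
\emph{Step 1: the source.} The real differential $N'$ is smooth near the unit
circle, $|N'(z)|\lesssim1+|z|^{p-1}$, and $N'(1)z=(p-1)\Re z$. Hence
\[
|N(b_1+y_1)-N(b_1+y_2)-(p-1)\Re(y_1-y_2)|
\lesssim\big(\eta+C_\eta(|y_1|+|y_2|)^{p-1}\big)|y_1-y_2| .
\]
Moreover $N$ vanishes on the unit circle, so $N'(z)(iz)=0$ for $|z|=1$.
Integrating along the arc from $b_2$ to $b_1$, we get
\[
|N(b_1+y_2)-N(b_2+y_2)|\lesssim|b_1-b_2|\,(|y_2|+|y_2|^p).
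\]
With $Y=|U_1|+|U_2|$, it follows that
\[
|QF|\lesssim\big(\eta|x|^{-2}+C_\eta Y^{p-1}\big)|Qy|
+|b|\big(|x|^{-2}Y+Y^p\big)+|\vartheta'||u_1-u_2| .
\]
By \eqref{Ls}, $|x|^{-2}Y+Y^p$ is bounded in $L^{2_*,2}$. Since
$\frac n2(p-1)<2^*$, we also have
$\|Y^{p-1}\one_{Y\ge K}\|_{n/2}\lesssim K^{-c}$ for some $c>0$. Where $Y<K$,
\[
Y^{p-1}|Qy|\lesssim K^{p-1}|Qw|
+|b|\big(K^{p-1}Q\one_{B_1}+Q^p\one_{|x|\ge1}+Y^p\big),
\]
and the last bracket is bounded in $L^{2_*}$. Using \eqref{bsmall} and
$|x|^{-2}\in L^{n/2,\infty}$, we obtain
\begin{equation}\label{F}
\|QF\|_{\cN_\gamma}\lesssim\big(\eta+C_\eta K^{-c}
+C_{\eta,K}\gamma^{-\nu/2}\big)\cA+C_Te^{-\gamma T/2}.
\end{equation}

\smallskip
For the two other terms we use the dyadic values of $\rho(\zeta)$, all of which
satisfy $\rho\le2\gamma^{-1/2}\le1$. For such $\rho$ and $0\le t\le T$, put
\begin{gather*}
c_\rho=\sum_{j=1,2}\big(\rho^{-1}\|\one_{B_{2\rho}}y_j\|_\mu
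+\|\one_{A_\rho}\nabla y_j\|_\mu\big),\qquad
d_\rho=\rho^{-1}\|\one_{B_{2\rho}}y\|_\mu,\\
\Gamma_\rho=(\eta+\rho^\nu)d_\rho+c_\rho|b| .
\end{gather*}
We extend $\Gamma_\rho$ by zero to other times. We have
$\sum_\rho c_\rho^2\lesssim1$ and
$\sum_\rho d_\rho^2\lesssim\||x|^{-1}y\|_\mu^2$. So \eqref{bsmall} gives
\begin{equation}\label{Gamma}
\Big(\sum_\rho\|\Gamma_\rho\|_{L^2_\gamma}^2\Big)^{1/2}
\lesssim(\eta+\gamma^{-\nu/2})\cA .
\end{equation}

\smallskip
\emph{Step 2: the real part of the trace.} Since $|b_1|=|b_2|$, we have
$\Re((\bar b_1+\bar b_2)b)=0$. Therefore
\begin{equation}\label{circle}
\alpha_0=-\tfrac12\Re\big((\bar b_1+\bar b_2-2)b\big).
\end{equation}
Let $v_j^\rho=\ip{v_j}{\psi_\rho}$, $w^\rho=\ip w{\psi_\rho}$ and
$\pi_\rho=-\frac12\Re((\bar v_1^\rho+\bar v_2^\rho-2)w^\rho)$. By
Cauchy--Schwarz, $|v_j^\rho-b_j|\lesssim\rho^\nu c_\rho$ and
$|w^\rho-b|\lesssim\rho^\nu d_\rho$. Hence
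$\rho^{-\nu}|\alpha_0-\pi_\rho|\lesssim\Gamma_\rho$.

Next, $|N(v_j)|\lesssim|y_j|+|y_j|^p$. By the Sobolev inequality on $A_\rho$, the
mean of $|y_j|^p$ over $A_\rho$ is
$\lesssim(\rho^\nu c_\rho)^p\lesssim\rho^\nu c_\rho$. Testing \eqref{veq} and
\eqref{lin} with $\psi_\rho$, we get
\[
\rho^{2-\nu}|\partial_tv_j^\rho|\lesssim c_\rho,\qquad
\rho^{2-\nu}|\partial_tw^\rho|\lesssim d_\rho+F_\rho,\qquad
F_\rho:=\rho^{2-\nu}|\ip F{\psi_\rho}| .
\]
Thus $\rho^{2-\nu}|\partial_t\pi_\rho|\lesssim\Gamma_\rho+(\eta+\rho^\nu)F_\rho$.
The functions $\rho^{2-\nu}Q\psi_\rho$ have disjoint supports, $\dot H^1$ norms
$\sim1$, and $L^2$ norms $\sim\rho\lesssim\gamma^{-1/2}$. By duality,
$\sum_\rho\|F_\rho\|^2_{L^2_\gamma}\lesssim\|QF\|_{\cN_\gamma}^2$.

On the set where $\rho(\zeta)=\rho$ we have $|\zeta|^{-1}\le\rho^2$, and so
\[
\rho^{-\nu}|\hat\alpha_0|\le\rho^{-\nu}|\widehat{\alpha_0-\pi_\rho}|
+\rho^{2-\nu}|\widehat{\partial_t\pi_\rho}| .
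\]
Apply Plancherel's theorem for each $\rho$ and sum the squares. By
\eqref{Gamma},
\begin{equation}\label{alpha0}
\|\rho^{-\nu}\hat\alpha_0\|_{L^2_\sigma}
\lesssim(\eta+\gamma^{-\nu/2})\big(\cA+\|QF\|_{\cN_\gamma}\big).
\end{equation}

\smallskip
\emph{Step 3: the flux.} For $t\ge0$ put
\[
\mathfrak m=\tfrac\vartheta2(|v_1|^2-|v_2|^2),\qquad
\mathfrak j=\vartheta\Im(\bar v_1\nabla v_1-\bar v_2\nabla v_2),\qquad
\mathfrak r=\tfrac{\vartheta'}2(|v_1|^2-|v_2|^2),
\]
and extend these functions by zero to $t<0$. By \eqref{mass},
$\zeta\ip{\hat{\mathfrak m}}{\chi_\rho}
=\ip{\hat{\mathfrak j}}{\nabla\chi_\rho}+\ip{\hat{\mathfrak r}}{\chi_\rho}$.
Hence
\begin{equation}\label{defect}
\mathfrak d=\zeta\ip{\hat{\mathfrak m}-\hat\alpha}{\chi_\rho}
-\ip{\hat{\mathfrak j}-\nabla\hat\beta}{\nabla\chi_\rho}
-\ip{\hat{\mathfrak r}}{\chi_\rho}.
\end{equation}
Using \eqref{circle}, we compute
\begin{align*}
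\mathfrak m-\alpha+\alpha_0
&=\tfrac12\Re\big((\bar v_1+\bar v_2-2)y+(\bar y_1+\bar y_2)b\big),\\
\mathfrak j-\nabla\beta
&=\Im\big((\bar v_1-1)\nabla y+(\bar y+\bar b)\nabla y_2\big).
\end{align*}
Pair the first line with $\chi_\rho$ and the second with $\nabla\chi_\rho$, and
integrate by parts in the term containing $\nabla y$. Since
$|v_j-1|\le\eta+|y_j|$, Cauchy--Schwarz gives
\[
\rho^{\nu-2}|\ip{\mathfrak m-\alpha+\alpha_0}{\chi_\rho}|
+\rho^\nu|\ip{\mathfrak j-\nabla\beta}{\nabla\chi_\rho}|\lesssim\Gamma_\rho .
\]
We also have $|\zeta\ip1{\chi_\rho}|\lesssim\rho^{-2\nu}$ and
$|\ip{\mathfrak r}{\chi_\rho}|\lesssim|\vartheta'|$. Summing over $\rho$ as in
Step 2, we deduce from \eqref{defect} that
\begin{equation}\label{flux}
\|\rho^\nu\mathfrak d\|_{L^2_\sigma}
\lesssim\|\rho^{-\nu}\hat\alpha_0\|_{L^2_\sigma}
+(\eta+\gamma^{-\nu/2})\cA+C_Te^{-\gamma T/2}.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Inserting \eqref{F}, \eqref{alpha0} and \eqref{flux}
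into \eqref{linest}, we find
\[
\cA\lesssim\big(\eta+C_\eta K^{-c}+C_{\eta,K}\gamma^{-\nu/2}\big)\cA
+C_Te^{-\gamma T/2}.
\]
Fix $\eta$ small, which fixes $T$, and then fix $K$ large. For all large
$\gamma$ we get $\|e^{-\gamma t}Qw\|_{L^2_{t,x}}\lesssim_Te^{-\gamma T/2}$.
Letting $\gamma\to\infty$ shows that $w=0$ on $[0,T/2]$.
\end{proof}

\subsection{Global well-posedness and removal of the cutoff}\label{sec:gwp}
The map $f\mapsto\la^mf(\la\,\cdot)$ preserves $X$. It multiplies the mass by
$\la^{-2(1-\nu)}$ and $\cE$ by $\la^{2\nu}$. So $X$ contains functions of every
positive mass, and
\begin{equation}\label{scale}
e(M)=e(1)M^{-\nu/(1-\nu)}.
\end{equation}
By \eqref{split} and Lemma \ref{lem:gamma}(b), we have
$0\le e_\ep(M)-E_\ep(Q_\ep)\le C_M$ for small $\ep$. Thus the energy condition
in \eqref{low} means exactly that $\cE_\ep(u_\ep(0))$ is bounded. Lemma
\ref{lem:gamma} now proves the statements of Theorem \ref{thm2} about the
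initial data.

Let $u_\ep$ have low energy, with $u_\ep(0)\to u_0$ in $L^2$. The mass and
$\cE_\ep$ are conserved, so \eqref{apriori} holds for all $t$. By the equation,
$\partial_tu_\ep$ is bounded in $L^\infty_tH^{-1}(|x|>\rho)$ for each $\rho>0$.
Moreover
\[
\Big|\frac d{dt}\int(1-\chi_R)|u_\ep|^2dx\Big|\lesssim R^{-1},\qquad R\ge1 .
\]
On bounded time intervals, then, no mass escapes to infinity, and by
\eqref{apriori} none concentrates at the origin. By the Arzel\`a--Ascoli
theorem, a subsequence converges in $C([-T,T];L^2)$ for every $T$. The limit $u$
has constant mass, and
\begin{equation}\label{lsc}
\cE(u(t))\le\liminf\cE_\ep(u_\ep(0)).
\end{equation}
Since $p<2^*$, we can pass to the limit in the equation away from $x=0$. Thus
$u$ is a global solution. By Proposition \ref{prop:uniq} the whole family
converges to $u$. This proves the first part of Theorem \ref{thm2}.

Given $u_0\in X$, take $u_\ep(0)=Q_\ep u_0/Q$. Lemma \ref{lem:gamma}(b) and
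\eqref{lsc} give a global solution with $\cE(u(t))\le\cE(u_0)$ for all
$t\in\R$. The same argument with data $u(t)$, together with uniqueness, gives
the opposite inequality. Hence $\cE$ is conserved, and $u\in C(\R;X)$ by Lemma
\ref{lem:X}.

Finally, let $u_j(0)\to u_0$ in $X$. The same compactness argument shows that
$u_j\to u$ in $C([-T,T];L^2)$. If $t_j\to t$, then $u_j(t_j)\to u(t)$ in $L^2$
and the energies converge. By Lemma \ref{lem:X}, $u_j(t_j)\to u(t)$ in $X$. So
$u_j\to u$ in $C([-T,T];X)$, and Theorem \ref{thm1} is proved.

\subsection{Collapse}\label{sec:collapse}
Let $1<p\le1+\frac4n$. For $f\in H^1$ and smooth $0\le\phi\le1$, integration by
parts gives
\begin{equation}\label{cut}
E_\ep(\phi f)\le E_\ep(f)+\tfrac12\int_{\{\phi\ne1\}}
\big(|\Delta\phi|+|V_\ep|\big)|f|^2dx .
\end{equation}
Suppose that the second part of Theorem \ref{thm2} fails. Then there are
$R,d>0$, a sequence $\ep\to0$ and times $t_\ep$ such that
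$f=\chi_Ru_\ep(t_\ep)$ has mass at most $M-d$. By \eqref{cut},
$E_\ep(f)\le e_\ep(M)+C_R$.

Let $\varphi$, $\Lambda$ and $c_0$ be as in \eqref{neg}, and let $J$ be a large
integer. The annuli $\{L<|x|<2\Lambda L\}$ with $L=\ep(2\Lambda)^j$,
$1\le j\le J$, are disjoint. On one of them $f$ has mass at most $M/J$. Choose
$\phi$ equal to $1$ outside that annulus and to $0$ on $\{2L<|x|<\Lambda L\}$,
with $|\Delta\phi|\lesssim L^{-2}$. For $0<s\le d$, the function
\[
\tilde f=\phi f+s^{1/2}L^{-n/2}\varphi(\cdot/L)
\]
has mass at most $M$. For small $\ep$ we have $L\le1$, and hence
$L^{-n(p-1)/2}\le L^{-2}$. By \eqref{cut},
\[
E_\ep(\tilde f)\le e_\ep(M)+C_R
+L^{-2}\big(CM/J-\tfrac12c_0s+Cs^{(p+1)/2}\big).
\]
Fix $s$ small and then $J$ large, so that the bracket is negative. Since
$L\le\ep(2\Lambda)^J\to0$, we get $E_\ep(\tilde f)<e_\ep(M)$ for small $\ep$.
This contradiction completes the proof of Theorem \ref{thm2}.

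\subsection{Ground states}
Let $f_j\in X$ satisfy $\limsup\|f_j\|_2^2\le M$ and $\cE(f_j)\to e(M)$. By
Lemma \ref{lem:X}, a subsequence converges weakly to a minimizer $f\in X$. If
$\cE(f)=0$, then $|f|=Q$, which is not in $L^2$. So $e(M)>0$, and $e$ is strictly
decreasing by \eqref{scale}. It follows that $\|f\|_2^2=M$, and Lemma
\ref{lem:X} gives convergence in $X$.

If $f$ is a minimizer, so is $|f|$. As a functional of $|f|^2$, the energy
$\cE(|f|)$ is strictly convex: the gradient term is convex, and
$s\mapsto G(\sqrt s)$ is strictly convex. Hence all minimizers have the same
modulus $\Phi_M$. The Euler--Lagrange equation and the strong maximum principle
give $\Phi_M>0$ on the connected set $\R^n\setminus\{0\}$. The equality
$\cE(f)=\cE(|f|)$ then forces $f$ to have constant phase.

By the conservation laws, the solution with data $\Phi_M$ has the form
$e^{i\theta(t)}\Phi_M$. Uniqueness shows that $\theta$ is linear. Orbital
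stability follows from the conservation laws and the compactness just proved, as
in \cite{CL}. This is the first part of Theorem \ref{thm3}.

\subsection{Scattering theory}
We treat $t\to+\infty$. Let $u$ be a solution and $U=(1-\chi)u$. By
\eqref{apriori}, $U$ is bounded in $H^1$. By Subsection \ref{sec:gwp}, $u$ is a
limit of solutions of \eqref{NLSe} with a smooth cutoff. So \eqref{mor} holds
for $u$, by Fatou's lemma.

Let $\delta t\ge2$. Cover $\{|x|\ge\delta t\}$ by unit balls centered in this
set, with bounded overlap, and apply the Gagliardo--Nirenberg inequality on each
ball. This gives
$\int_{|x|\ge\delta t}|u|^{2+4/n}\lesssim\eta_\delta^{4/n}$. By interpolation,
\[
\|u(t)\|_{L^s(|x|\ge\delta t)}\lesssim\eta_\delta(t)^{c(s)},\qquad2<s<2^*,
\]
with $c(s)>0$ continuous. As in \cite{TVZ}, we take an admissible pair $(q,r)$
close to the endpoint. As $r\uparrow2^*$, we have $\frac q{q-2}\to\infty$ and
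$\frac{(p-1)r}{r-2}\to\frac{n(p-1)}2\in(2,2^*)$. So we can fix $r<2^*$ such that
$2<pr'<2^*$ and, for every $\delta>0$,
\begin{equation}\label{pot}
\one_{|x|\ge\delta t}|u|^{p-1}\in
L_t^{q/(q-2)}L_x^{r/(r-2)}\big([2/\delta,\infty)\times\R^n\big).
\end{equation}
We have $(i\partial_t+\Delta)U=H$, where
\[
H=(1-\chi)(V+|u|^{p-1})u-2\nabla\chi\cdot\nabla u-(\Delta\chi)u
\in L^\infty_tL^{r'}_x .
\]

We now separate outgoing from incoming waves, in the spirit of Enss \cite{Enss}.
Write $x=(x_1,x')$ and fix $0<\delta\le1$. For $j\ge0$ put
\[
\delta_j=\delta(1+2^{-j}),\qquad h_j=\delta_j-\delta_{j+1},\qquad
\Omega_j(t)=\{x_1>\delta_jt\}.
\]
Let $m_j^+(\xi_1)$ be a translate of a dilate of a fixed smooth step function.
We take it equal to $0$ for $2\xi_1\le\delta_{j+1}+h_j/3$ and to $1$ for
$2\xi_1\ge\delta_j-h_j/3$. Put $m_j^-=1-m_j^+$. The Fourier multipliers
$m_j^\pm$ are bounded on $L^2$ and $L^{r'}$, uniformly in $j$. Let
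$\mathcal Z=L^2_{x_1}H^{-1}_{x'}$.

\begin{lemma}\label{lem:prop}
Let $s,t\ge1$ with $\pm(s-t)>0$, and let $\kappa=(n-1)(\frac12-\frac1r)<1$. The
operator
$\mathcal T=\one_{\Omega_j(t)}m_j^\pm e^{i(t-s)\Delta}\one_{\Omega_{j+1}(s)^c}$
satisfies
\[
|t-s|^\kappa\|\mathcal T\|_{L^{r'}\to L^r}
+\|\mathcal T\|_{L^{r'}\to\mathcal Z}\lesssim_\delta2^{9j}\max\{s,t\}^{-4}.
\]
\end{lemma}

\begin{proof}
Let $x_1>\delta_jt$ and $y_1\le\delta_{j+1}s$. Put
$z=(x_1-\delta_jt)+(\delta_{j+1}s-y_1)\ge0$. On the support of $m_j^\pm$,
\[
x_1-y_1-2(t-s)\xi_1\ge z+\tfrac13h_j\max\{s,t\}=:d,
\]
and $|t-s|\lesssim d/h_j$. Five integrations by parts show that the kernel of
$m_j^\pm e^{i(t-s)\partial_1^2}$ is
\[
O(h_j^{-4}d^{-5})=O_\delta\big(2^{9j}(z+\max\{s,t\})^{-5}\big).
\]
In the variable $x'$, use the dispersive estimate for the first bound and the
embedding $L^{r'}(\R^{n-1})\subset H^{-1}(\R^{n-1})$ for the second. H\"older's
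inequality in $y_1$ finishes the proof.
\end{proof}

Let $2/\delta\le T_0\le t\le T$. Duhamel's formula gives
\begin{align}
m_j^+U(t)&=m_j^+e^{i(t-T)\Delta}U(T)
+i\int_t^Tm_j^+e^{i(t-s)\Delta}H(s)\,ds,\label{out}\\
m_j^-U(t)&=m_j^-e^{i(t-T_0)\Delta}U(T_0)
-i\int_{T_0}^tm_j^-e^{i(t-s)\Delta}H(s)\,ds.\label{in}
\end{align}
Restrict these identities to $\Omega_j(t)$. By Lemma \ref{lem:prop}, the part of
$H(s)$ outside $\Omega_{j+1}(s)$ contributes $O(2^{9j}t^{-3})$, both in $L^r$ and
in $\mathcal Z$. On $\Omega_{j+1}(s)$ we have $H=VU+|u|^{p-1}U$, with
$|V|\lesssim(\delta s)^{-2}$. Put
$S_j=\|\one_{\Omega_j}U\|_{L^q_tL^r_x([T_0,T])}$. The Strichartz estimates give
\[
S_j\le C_\delta2^{9j}+C\big\|\one_{|x|\ge\delta t}|u|^{p-1}
\big\|_{L_t^{q/(q-2)}L_x^{r/(r-2)}([T_0,\infty))}\,S_{j+1},
\]
with $C$ independent of $j$. By \eqref{pot}, the coefficient of $S_{j+1}$ is at
most $2^{-10}$ when $T_0$ is large. For fixed $T$ the sequence $S_j$ is bounded.
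Iterating, we get $S_1\lesssim_\delta1$, uniformly in $T$. Consequently
\[
\omega(t):=\|\one_{\Omega_1}H\|_{(L^{q'}_tL^{r'}_x+L^1_tL^2_x)([t,\infty))}
\longrightarrow0\qquad\text{as }t\to\infty .
\]

Choose $T_l\to\infty$ such that $e^{-iT_l\Delta}U(T_l)$ converges weakly in
$H^1$, and call the limit $u_+$. Taking $j=0$ and $T=T_l\to\infty$ in
\eqref{out}, and using \eqref{in}, we obtain
\begin{align*}
\big\|\one_{\Omega_0(t)}m_0^+\big(U(t)-e^{it\Delta}u_+\big)\big\|_{\mathcal Z}
&\lesssim t^{-3}+\omega(t),\\
\big\|\one_{\Omega_0(t)}m_0^-\big(U(t)-e^{i(t-T_0)\Delta}U(T_0)\big)
\big\|_{\mathcal Z}&\lesssim t^{-3}+\omega(T_0).
\end{align*}
Recall that for a set $E$ whose boundary has measure zero,
\begin{equation}\label{vel}
e^{-it\Delta}\one_E(x/t)e^{it\Delta}\longrightarrow\one_E(-2i\nabla)
\quad\text{strongly in }L^2 .
\end{equation}
In particular $\one_{\Omega_0(t)}m_0^-e^{it\Delta}f\to0$ for every $f\in L^2$.
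Let $t\to\infty$ and then $T_0\to\infty$. We find that
$\one_{\Omega_0(t)}(U(t)-e^{it\Delta}u_+)\to0$ in $\mathcal Z$. This function is
bounded in $L^2_{x_1}H^1_{x'}$, so it tends to zero in $L^2$. The same argument
applies to each of the $2n$ coordinate half-spaces, and $\delta$ is arbitrary.
This proves \eqref{scat}. The uniqueness of $u_+$ follows from \eqref{vel}.

It remains to prove \eqref{trap}. Let $f_t=\chi_{\delta t}u(t)\in X$. For
$0\le c\le1$ we have $G(cs)\le G(s)+G(0)$. Also $Q^{p+1}$ is integrable at
infinity, and $|\nabla Q|\lesssim Q/|x|$. Hence
\[
\cE(f_t)+\tfrac12\int_{|x|\ge2\delta t}|\nabla u(t)|^2dx\le\cE(u_0)+o(1).
\]
Let $\Pi_\delta$ be the Fourier projection onto $|\xi|\ge\delta$. By
\eqref{scat} and \eqref{vel},
$\limsup\|f_t\|_2^2\le M-\|\Pi_\delta u_+\|_2^2$. By \eqref{vel} again,
\[
e^{-iT_l\Delta}\big(\one_{|x|\ge2\delta T_l}\nabla u(T_l)\big)
\rightharpoonup\Pi_\delta\nabla u_+\quad\text{in }L^2 .
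\]
We have $\cE(f_t)\ge e(\|f_t\|_2^2)$, and $e$ is continuous and decreasing with
$e(0+)=\infty$. Therefore
\[
e\big(M-\|\Pi_\delta u_+\|_2^2\big)+\tfrac12\|\Pi_\delta\nabla u_+\|_2^2
\le\cE(u_0).
\]
Letting $\delta\to0$ gives $M_+>0$ and \eqref{trap}. The proof of Theorem
\ref{thm3} is complete.

\begin{thebibliography}{99}
\bibitem{Beane} S. R. Beane, P. F. Bedaque, L. Childress, A. Kryjevski,
J. McGuire and U. van Kolck, Singular potentials and limit cycles, Phys. Rev. A
64 (2001), 042103.
\bibitem{BPST} N. Burq, F. Planchon, J. Stalker and A. S. Tahvildar-Zadeh,
Strichartz estimates for the wave and Schr\"odinger equations with the
inverse-square potential, J. Funct. Anal. 203 (2003), 519--549.
\bibitem{CFN} C. Cacciapuoti, D. Finco and D. Noja, Well posedness of the
nonlinear Schr\"odinger equation with isolated singularities, arXiv:2012.12391.
\bibitem{Case} K. M. Case, Singular potentials, Phys. Rev. 80 (1950), 797--806.
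\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger equations, Courant Lecture
Notes 10, Amer. Math. Soc., 2003.
\bibitem{CL} T. Cazenave and P.-L. Lions, Orbital stability of standing waves
for some nonlinear Schr\"odinger equations, Comm. Math. Phys. 85 (1982),
549--561.
\bibitem{CF} F. C. C\^{\i}rstea and M. F\u{a}rc\u{a}\c{s}eanu, Sharp existence
and classification results for nonlinear elliptic equations in
$\R^N\setminus\{0\}$ with Hardy potential, arXiv:2009.00157.
\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao,
Global existence and scattering for rough solutions of a nonlinear
Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004), 987--1014.
\bibitem{Enss} V. Enss, Asymptotic completeness for quantum mechanical potential
scattering. I, Comm. Math. Phys. 61 (1978), 285--291.
\bibitem{Ge} P. G\'erard, The Cauchy problem for the Gross--Pitaevskii equation,
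Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 765--779.
\bibitem{HJW} A. Hassell, Q. Jia and X. Wu, Scattering in spacetime cones for
the nonlinear Schr\"odinger equation, arXiv:2610.29265.
\bibitem{KT} M. Keel and T. Tao, Endpoint Strichartz estimates, Amer. J. Math.
120 (1998), 955--980.
\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang and J. Zheng, The
energy-critical NLS with inverse-square potential, arXiv:1509.05822.
\bibitem{LM} L. Lassoued and P. Mironescu, Ginzburg--Landau type energy with
discontinuous constraint, J. Anal. Math. 77 (1999), 1--26.
\bibitem{Liu} X. Liu, Global well-posedness and scattering for the mass-critical
NLS with an inverse-square potential, arXiv:2612.07336.
\bibitem{LMM} J. Lu, C. Miao and J. Murphy, Scattering in $H^1$ for the
intercritical NLS with an inverse-square potential, arXiv:1702.04064.
\bibitem{Mo} E. Mourre, Absence of singular continuous spectrum for certain
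self-adjoint operators, Comm. Math. Phys. 78 (1981), 391--408.
\bibitem{OSY} N. Okazawa, T. Suzuki and T. Yokota, Energy methods for abstract
nonlinear Schr\"odinger equations, Evol. Equ. Control Theory 1 (2012), 337--354.
\bibitem{RS} I. Rodnianski and W. Schlag, Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials, Invent. Math.
155 (2004), 451--513.
\bibitem{SM} H. Sakaguchi and B. A. Malomed, Suppression of the
quantum-mechanical collapse by repulsive interactions in a quantum gas, Phys.
Rev. A 83 (2011), 013607.
\bibitem{SM2} H. Sakaguchi and B. A. Malomed, Quantum-mechanical wave functions
in singular potentials: linear and nonlinear states, arXiv:2608.20282.
\bibitem{SS} A. Soffer and G. Stewart, Scattering and localized states for
defocusing nonlinear Schr\"odinger equations with potential, arXiv:2402.11366.
\bibitem{Su} T. Suzuki, Solvability of nonlinear Schr\"odinger equations with
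some critical singular potential via generalized Hardy--Rellich inequalities,
Funkcial. Ekvac. 59 (2016), 1--34.
\bibitem{Tao} T. Tao, A global compact attractor for high-dimensional defocusing
non-linear Schr\"odinger equations with potential, arXiv:0805.1544.
\bibitem{TVZ} T. Tao, M. Visan and X. Zhang, The nonlinear Schr\"odinger
equation with combined power-type nonlinearities, Comm. Partial Differential
Equations 32 (2007), 1281--1343.
\bibitem{ZZ} J. Zhang and J. Zheng, Scattering theory for nonlinear
Schr\"odinger equations with inverse-square potential, J. Funct. Anal. 267
(2014), 2907--2932.
\end{thebibliography}
\end{document}
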